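\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathrsfs,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Exceptional sets for Littlewood--Paley and mean counting]{Exceptional sets in the Littlewood--Paley and mean counting formulas for Dirichlet series}
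\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $f$ in the Hardy space of Dirichlet series $\sH^p$ with $0<p<\infty$, we determine exactly which vertical limit functions satisfy the Littlewood--Paley formula. Each of them also satisfies the corresponding formula for a large class of subharmonic functions, and computes the mean counting function at every value outside a polar set depending only on $f$. The polar set cannot be removed, even for uniform limits of Dirichlet polynomials. This answers a question of Andersson in the negative. We answer another of his questions in the affirmative by constructing the mean counting function on the Nevanlinna class. We also show that the Littlewood--Paley formula can fail on any invariant null set of characters.
\end{abstract}

\maketitle

\section{Introduction}

We begin with a summary. Andersson \cite{And26} proved a Littlewood--Paley formula for almost every vertical limit of a function in $\sH^p$ with $1\leq p<\infty$. He also proved a companion formula for the mean counting function, with a null set that depends on the value being counted. We identify the vertical limits for which the first formula holds, in the whole range $0<p<\infty$. We show that each of them satisfies the second formula simultaneously for all values outside one set of logarithmic capacity zero. Two constructions show that neither the exceptional characters nor the exceptional values can be avoided.

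To state the results, write $s=\sigma+it$ and $\bC_\kappa=\{s:\sigma>\kappa\}$. For $0<p<\infty$, the space $\sH^p$ is obtained by completing the Dirichlet polynomials with respect to
$$\|f\|_{\sH^p}^p=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(it)|^p\dd t.$$
Following Brevig and Perfekt \cite{BP21}, let $\sN_u$ consist of the Dirichlet series that converge uniformly in every $\bC_\kappa$ with $\kappa>0$ and satisfy
$$\|f\|_0=\limsup_{\sigma\downarrow0}\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\log(1+|f(\sigma+it)|)\dd t<\infty.$$
Its completion is the Nevanlinna class $\sN$ of Guo, Ni and Zhou \cite{GNZ25}, which contains every $\sH^p$. To treat all these spaces together, we put
$$\sH^0=\sN,\qquad \Phi_0(z)=\log(1+|z|),\qquad \Phi_p(z)=|z|^p\quad(p>0).$$

Every $f\in\sN$ is represented by a somewhere convergent series $\sum a_nn^{-s}$, and we write $f(+\infty)=a_1$. Its \emph{vertical limit functions} are $f_\chi(s)=\sum a_n\chi(n)n^{-s}$. Here $\chi$ runs through the group $\bT^\infty$ of \emph{characters}, that is, completely multiplicative unimodular functions, whose Haar measure is denoted by $m_\infty$. Almost every $f_\chi$ continues analytically to $\bC_0$. These facts are reviewed in Lemma~\ref{lem:basic}.

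For a non-constant analytic function $g$ in $\bC_0$, let
$$N_T(g,\zeta)=\frac\pi T\sum_{\substack{g(s)=\zeta\\ |\Im s|<T}}\Re s,$$
where solutions are counted with multiplicity. For non-constant $f\in\sN$ and $\zeta\neq f(+\infty)$, we define the \emph{mean counting function} by
\begin{equation}\label{eq:M}
\sM(f,\zeta)=\int_{\bT^\infty}N_1(f_\chi,\zeta)\dd m_\infty(\chi).
\end{equation}
Theorem~\ref{thm:N}(a) shows that this agrees with the definition by an iterated limit used in \cite{BKP25,And26}. We denote by $\sD(f)$ the set of points of $\bC\setminus\{f(+\infty)\}$ at which $\sM(f,\cdot)$ is discontinuous. This set turns out to be polar, that is, of logarithmic capacity zero.

Finally, let $\mu_u=\Delta u/2\pi$ be the Riesz measure of a subharmonic function $u$. Given $f$, we call a subharmonic function $\Phi$ on $\bC$ \emph{$p$-admissible} if $\Phi(f(+\infty))>-\infty$ and $\Phi\leq C(1+\Phi_p)$ for some constant $C$.

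\begin{theorem}\label{thm:LP}
Let $f\in\sH^p$ be non-constant, where $0<p<\infty$. For every $\chi\in\bT^\infty$ such that $f_\chi$ continues analytically to $\bC_0$, the following are equivalent.
\begin{enumerate}[(i),font=\normalfont]
\item The Littlewood--Paley formula holds:
$$\|f\|_{\sH^p}^p=|f(+\infty)|^p+\lim_{T\to\infty}\frac{p^2}{2T}\int_{-T}^T\int_0^\infty|f_\chi(s)|^{p-2}|f_\chi'(s)|^2\sigma\dd\sigma\dd t.$$
\item The function $|f_\chi|^p$ has a harmonic majorant in $\bC_0$, and its boundary values satisfy Carlson's identity
$$\|f\|_{\sH^p}^p=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f_\chi(it)|^p\dd t.$$
\item For every $p$-admissible $\Phi$ with $\mu_\Phi(\sD(f))=0$,
\begin{equation}\label{eq:LPPhi}
\lim_{\sigma\downarrow0}\int_{\bT^\infty}\Phi(f_{\chi'}(\sigma))\dd m_\infty(\chi')=\Phi(f(+\infty))+\lim_{T\to\infty}\frac\pi T\int_{|t|<T}\sigma\dd\mu_{\Phi\circ f_\chi}(s).
\end{equation}
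\end{enumerate}
These conditions hold for almost every $\chi\in\bT^\infty$.
\end{theorem}

The main theorem of \cite{And26} is that (i) holds almost everywhere when $p\geq1$. For bounded $f$ and $p\geq1$, the equivalence of (i) and (ii) is due to Brevig, Kouroupis and Perfekt \cite[Theorem 1.4]{BKP25}. Also for bounded $f$, Carando and Marchesano \cite[Proposition 6.1]{CM26} showed that Carlson's identity for one $p\geq1$ implies it for all $p>0$. Brevig and Kouroupis \cite{BK25} obtained (ii) for almost every $\chi$ when $p\geq1$, and Allu and Mondal \cite{AM26} studied Littlewood--Paley formulas for $\Phi_0$ on $\sN_u$.

The Riesz measure of a locally bounded subharmonic function vanishes on polar sets. Hence (iii) covers every locally bounded $p$-admissible $\Phi$, such as $|z-c|^q$ with $c\in\bC$ and $0<q\leq p$. It also covers $\log|z-\zeta|$ for $\zeta\notin\sD(f)\cup\{f(+\infty)\}$, and then \eqref{eq:LPPhi} becomes
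\begin{equation}\label{eq:count}
\sM(f,\zeta)=\lim_{T\to\infty}N_T(f_\chi,\zeta).
\end{equation}
Thus the single identity (i) controls the distribution of all values outside a polar set. The same principle works in the Nevanlinna class.

\begin{theorem}\label{thm:N}
Let $f\in\sN$ be non-constant. Then $\sM(f,\zeta)$ is finite for all $\zeta\neq f(+\infty)$, and $\sD(f)$ is polar. There is a set $E\subseteq\bT^\infty$ of full measure such that, for every $\chi\in E$, the function $f_\chi$ continues analytically to $\bC_0$ and the following hold.
\begin{enumerate}[(a),font=\normalfont]
\item For every $\zeta\neq f(+\infty)$,
$$\sM(f,\zeta)=\lim_{\sigma_0\downarrow0}\lim_{T\to\infty}\frac\pi T\sum_{\substack{f_\chi(s)=\zeta\\|\Im s|<T,\ \Re s>\sigma_0}}(\Re s-\sigma_0).$$
\item Formula \eqref{eq:count} holds for every $\zeta\notin\sD(f)\cup\{f(+\infty)\}$.
\end{enumerate}
\end{theorem}

Part (a) answers \cite[Question 3]{And26}. The iterated limit was known to exist on $\sN_u$ \cite{BP21} and on $\sH^p$ with $p\geq1$ \cite[Theorem 6.4]{And26}. Part (b) should be set against \cite[Theorem 1.2]{And26}, which gives \eqref{eq:count} for $p\geq1$ outside a null set depending on $\zeta$; see also \cite{KP23}. In \cite[Question 2]{And26}, Andersson asks whether a single null set works for all $\zeta$, and he expects that it does. We show that it does not.

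\begin{theorem}\label{thm:values}
Let $K\subseteq\bD\setminus\{0\}$ be a non-empty compact polar set without isolated points, where $\bD$ is the unit disk, and let $\varepsilon>0$. There is a Dirichlet series $f:\bC_0\to\bD$ with $f(+\infty)=0$, which is a uniform limit on $\bC_0$ of polynomials in $2^{-s}$ and $3^{-s}$, such that $\sD(f)=K$ and $\sM(f,\cdot)\leq\varepsilon$ on $K$. Moreover, for \emph{every} $\chi\in\bT^\infty$:
\begin{enumerate}[(a),font=\normalfont]
\item the Littlewood--Paley formula holds for all $0<p<\infty$, and \eqref{eq:count} holds for all $\zeta\notin K\cup\{0\}$;
\item for all $\zeta$ in a dense $G_\delta$ subset of $K$, formula \eqref{eq:count} fails and
$$\limsup_{T\to\infty}N_T(f_\chi,\zeta)\geq\log\frac1{|\zeta|}-\varepsilon.$$
\end{enumerate}
\end{theorem}

The set $K$ has to be polar by Theorem~\ref{thm:N}. It cannot have an isolated point, since such a point would be exceptional for every $\chi$, contrary to \cite[Theorem 1.2]{And26}. Earlier counterexamples to \eqref{eq:count}, in \cite[Theorems 1.6 and 1.7]{BKP25}, concern a single character and exploit a loss of almost periodicity at the boundary. Our example is almost periodic in the closed half-plane.

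By (ii), the null set on which the Littlewood--Paley formula fails is invariant under the Kronecker flow $\chi\mapsto\chi\fp^{-i\tau}$, where $\fp^{-i\tau}(n)=n^{-i\tau}$. There is no further restriction on its size.

\begin{theorem}\label{thm:chars}
For every null set $Z\subseteq\bT^\infty$ that is invariant under the Kronecker flow, there is a bounded Dirichlet series $f$ in $\bC_0$ such that the Littlewood--Paley formula fails for all $\chi\in Z$ and all $0<p<\infty$.
\end{theorem}

The idea behind the positive results is as follows. Under a mild growth condition, one always has $\liminf_TN_T(f_\chi,\zeta)\geq\sM(f,\zeta)$. The Littlewood--Paley formula says that equality holds after integration in $\zeta$, so it forces convergence in mean. The sub-mean value property of the Nevanlinna counting function, together with a Tauberian theorem, turns this into convergence at each continuity point of $\sM(f,\cdot)$.

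For Theorem~\ref{thm:values} we attach analytic disks by means of a high power of the variable, as in the work of Poletsky \cite{Pol91} and of Bu and Schachermayer \cite{BS92}. Our disks omit a polar set that moves with the character. Theorem~\ref{thm:chars} adapts a construction of Rudin \cite[Section 2.4]{Rud69}, which Saksman and Seip \cite{SS09} applied to a single orbit.

\subsection*{Organization.} Section~\ref{sec:prelim} collects notation and basic facts, and Section~\ref{sec:tauber} contains the Tauberian argument. Section~\ref{sec:values} studies the functions $\sM$ and $N_T$. Theorems~\ref{thm:LP} and~\ref{thm:N} are proved in Section~\ref{sec:LP}, and Theorems~\ref{thm:values} and~\ref{thm:chars} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{QQ20} for Dirichlet series and to \cite{Ran95} for potential theory. Let $\sO$ be the space of analytic functions in $\bC_0$ with the topology of locally uniform convergence. We write $V_\tau g(s)=g(s+i\tau)$ and $H_\kappa g(s)=g(s+\kappa)$, so that $V_\tau f_\chi=f_{\chi\fp^{-i\tau}}$. Area measure is denoted by $A$.

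For $F\in L^1(\bT^\infty)$, the ergodic theorem gives
$$\lim_{T\to\infty}\frac1{2T}\int_{-T}^TF(\chi\fp^{-i\tau})\dd\tau=\int_{\bT^\infty}F\dd m_\infty$$
for almost every $\chi$. By the Kronecker--Weyl theorem, the convergence is uniform in $\chi$ and $F$ when $F$ ranges over a compact subset of $C(\bT^\infty)$.

We set $N_T(g,\zeta)=0$ for constant $g$. By Hurwitz's theorem, $N_T$ is then lower semicontinuous on $\sO\times\bC$. Interchanging sum and integral, as in \cite[Lemma 6.5]{And26}, gives for $T\geq1$
\begin{equation}\label{eq:sandwich}
\frac1{2T}\int_{-(T-1)}^{T-1}N_1(V_\tau g,\zeta)\dd\tau\leq N_T(g,\zeta)\leq\frac1{2T}\int_{-(T+1)}^{T+1}N_1(V_\tau g,\zeta)\dd\tau.
\end{equation}

For a non-constant $g\in\sO$, let $\nu_\zeta$ be the counting measure of its $\zeta$-points. On any disk, a subharmonic function $\Phi$ is the sum of a harmonic function and a logarithmic potential. Composing with $g$ gives the familiar change of variables
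\begin{equation}\label{eq:change}
\mu_{\Phi\circ g}=\int\nu_\zeta\dd\mu_\Phi(\zeta),\qquad\frac\pi T\int_{|t|<T}\sigma\dd\mu_{\Phi\circ g}=\int N_T(g,\zeta)\dd\mu_\Phi(\zeta).
\end{equation}
We have $\Delta\Phi_p=p^2|z|^{p-2}$ for $p>0$ and $\Delta\Phi_0=|z|^{-1}(1+|z|)^{-2}$. If $\Phi$ is $p$-admissible, then Jensen's formula on circles centered at $a_1$ shows that
\begin{equation}\label{eq:mass}
\int\log^+\frac1{|\zeta-a_1|}\dd\mu_\Phi(\zeta)<\infty,\qquad\mu_\Phi(\{|\zeta|\leq R\})\leq CR^p\quad(R\geq1).
\end{equation}
In particular $\mu_\Phi(\{a_1\})=0$, and $\mu_\Phi$ is finite if $p=0$.

Let $g$ be a non-constant, somewhere convergent Dirichlet series, and let $bn_0^{-s}$ be its first non-zero term with $n_0\geq2$. Then $n_0^s(g(s)-a_1)/b\to1$ uniformly as $\sigma\to\infty$. Taking logarithms, we find $\kappa\geq1$ and an analytic function $\varphi$ such that
\begin{equation}\label{eq:normal}
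g(s)=a_1+bn_0^{-\varphi(s)},\qquad|\varphi(s)-s|\leq1,\qquad|\varphi'(s)-1|\leq\tfrac12\qquad(s\in\bC_\kappa).
\end{equation}
The last inequality makes $\varphi$ injective.

The next lemma is essentially known; compare \cite{Bay02,GNZ25}. We include a proof that covers all exponents.

\begin{lemma}\label{lem:basic}
Let $f\in\sH^p$ with $0\leq p<\infty$. Then $f\in\sN$, and its Dirichlet series converges absolutely in $\bC_3$. For almost every $\chi$ we have $f_\chi\in\sO$, and the map $\chi\mapsto f_\chi$ is measurable. For every compact $Q\subseteq\bC_0$,
$$\sup_{\sigma>0}\int_{\bT^\infty}\Phi_p(f_\chi(\sigma))\dd m_\infty<\infty,\qquad\int_{\bT^\infty}\sup_Q\Phi_p\circ f_\chi\dd m_\infty<\infty.$$
If $p>0$, then $\int_{\bT^\infty}|f_\chi(\sigma)|^p\dd m_\infty\to\|f\|_{\sH^p}^p$ as $\sigma\downarrow0$.
\end{lemma}

\begin{proof}
Let $g\in\sN_u$ and $q\geq0$. The function $s\mapsto\int\Phi_q(g_\chi(s))\dd m_\infty$ is subharmonic, independent of $t$, and bounded in $\bC_1$. It is therefore convex and non-increasing in $\sigma$. By the Kronecker--Weyl theorem, it is at most $\|g\|_0$ if $q=0$, and at most $\|g\|_{\sH^q}^q$ if $q>0$ and $g$ is a Dirichlet polynomial. Since $\Phi_0\leq C\Phi_{\min(p,1)}$, a Cauchy sequence in $\sH^p$ is Cauchy in $\sN$. Next, regard the partial sums of $H_\sigma g$ as polynomials on a polydisk. Estimating the Poisson kernel in each variable gives
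$$\sup_{\bC_2}\Phi_0\circ g\leq\|g\|_0\prod_{\ell\text{ prime}}\frac{1+\ell^{-2}}{1-\ell^{-2}}=\frac52\|g\|_0.$$

Choose $f_j\in\sN_u$, polynomials if $p>0$, with $f_j\to f$ in $\sH^p$ and $\sum\|f_{j+1}-f_j\|_0<\infty$. The $n$th coefficient of $g$ is at most $n^2\sup_{\bC_2}|g|$ in modulus. Hence the coefficients of $f_j$ converge to numbers $a_n=O(n^2)$, and $(f_j)_\chi\to f_\chi$ in $\bC_3$ for every $\chi$. The sub-mean value inequality gives
$$\int_{\bT^\infty}\sup_Q\Phi_0\circ(f_{j+1}-f_j)_\chi\dd m_\infty\leq C_Q\|f_{j+1}-f_j\|_0,$$
so $(f_j)_\chi$ converges in $\sO$ for almost every $\chi$. By Fatou's lemma,
$$\lim_{j\to\infty}\sup_{\sigma>0}\int_{\bT^\infty}\Phi_p\bigl(f_\chi(\sigma)-(f_j)_\chi(\sigma)\bigr)\dd m_\infty=0.$$
This gives the first bound and the last assertion. The second bound follows from the first by the sub-mean value inequality.
\end{proof}

\section{A Tauberian theorem for Green potentials}\label{sec:tauber}

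For a positive measure $\mu$ on $\bC_0$, $T>0$ and $z\in\bC_0$, put
$$S_T(\mu)=\frac\pi T\int_{|t|<T}\sigma\dd\mu(s),\qquad G_z(\mu)=\int\log\left|\frac{z+\overline s}{z-s}\right|\dd\mu(s).$$
Our goal is to compare $S_T(\mu)$ with the Green potential $G_x(\mu)$ for large real $x$. We say that $\mu$ \emph{decays} if $\dd\mu\leq Ce^{-c\sigma}\dd A$ in some half-plane $\bC_\kappa$, where $c>0$. A measure supported in a vertical strip decays. By \eqref{eq:normal}, so does $\mu_{\Phi_p\circ g}$ for every $p\geq0$ and every non-constant Dirichlet series $g\in\sO$.

\begin{lemma}\label{lem:tauber}
If $\mu$ decays, then, as $T,x\to\infty$,
$$\liminf S_T(\mu)\leq\liminf G_x(\mu)\leq\limsup G_x(\mu)\leq\limsup S_T(\mu)\leq\pi\limsup G_x(\mu).$$
Moreover, for $0\leq L<\infty$, we have $S_T(\mu)\to L$ if and only if $G_x(\mu)\to L$.
\end{lemma}

We first recall the corresponding facts on the line. Let $P_x(t)=x/(\pi(x^2+t^2))$. For a positive measure $\lambda$ on $\bR$, put $\alpha(T)=\lambda((-T,T))/2T$ and $\beta(x)=\int P_x\dd\lambda$. Then
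\begin{equation}\label{eq:abel}
\alpha(T)\leq\pi\beta(T),\qquad\beta(x)=\int_0^\infty\alpha(xy)\frac{4y^2}{\pi(1+y^2)^2}\dd y,
\end{equation}
and the kernel has integral one. For finite $L$,
\begin{equation}\label{eq:HL}
\lim_{T\to\infty}\alpha(T)=L\quad\Longleftrightarrow\quad\lim_{x\to\infty}\beta(x)=L.
\end{equation}
This is the Hardy--Littlewood Tauberian theorem for the Stieltjes transform, in the variables $T^2$ and $x^2$; see \cite[Theorem 1.7.4]{BGT87}.

\begin{proof}[Proof of Lemma~\ref{lem:tauber}]
Let $\lambda$ be the image of $2\pi\sigma\dd\mu$ under $s\mapsto t$, so that $\alpha(T)=S_T(\mu)$. If $\limsup\alpha<\infty$, then $\alpha(T)\leq C(1+1/T)$. Hence \eqref{eq:abel}, Fatou's lemma and \eqref{eq:HL} give all the assertions with $\beta(x)$ in place of $G_x(\mu)$. It remains to compare these two quantities. We have
$$\log\left|\frac{x+\overline s}{x-s}\right|=\frac12\log\left(1+\frac{4x\sigma}{(x-\sigma)^2+t^2}\right).$$
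The integral of this expression over $t\in\bR$ is $2\pi\min(x,\sigma)$. Given $\varepsilon>0$, we can therefore choose $\kappa$ so that $\bC_\kappa$ contributes at most $\varepsilon$ to each of $G_x(\mu)$ and $\beta(x)$, for every $x$. For $0<\sigma\leq\kappa$, the expression equals $(1+o(1))2\pi\sigma P_x(t)$ as $x\to\infty$, uniformly in $s$. Thus $G_x(\mu)\leq(1+\varepsilon)\beta(x)+\varepsilon$ and $\beta(x)\leq(1+\varepsilon)G_x(\mu)+\varepsilon$ for all large $x$.
\end{proof}

We shall use this together with the Riesz decomposition theorem. It states that a subharmonic function $u$ in $\bC_0$ has a harmonic majorant if and only if $G_z(\mu_u)\not\equiv\infty$, and that its least harmonic majorant $h$ then satisfies
\begin{equation}\label{eq:riesz}
u(z)=h(z)-G_z(\mu_u).
\end{equation}

\section{Values of Dirichlet series and the Jessen function}\label{sec:values}

In this section we show that $\sD(f)$ is polar and bound $N_T(f_\chi,\zeta)$ from both sides. We start with \eqref{eq:LPPhi} on average over the characters. Averaged formulas of this kind appear in \cite{BQS16,BP21}.

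\begin{lemma}\label{lem:average}
Let $f\in\sH^p$ be non-constant, where $0\leq p<\infty$, and let $\Phi$ be $p$-admissible. Then $J(\sigma)=\int_{\bT^\infty}\Phi(f_\chi(\sigma))\dd m_\infty$ is bounded, convex and non-increasing on $(0,\infty)$. For every $T>0$,
$$\lim_{\sigma\downarrow0}J(\sigma)=\Phi(a_1)+\int_{\bT^\infty}S_T(\mu_{\Phi\circ f_\chi})\dd m_\infty(\chi).$$
\end{lemma}

\begin{proof}
For $\sigma>3$, apply the sub-mean value inequality on the unit circle to
$$w\mapsto\Phi\Bigl(\sum_na_n\chi(n)w^{\Omega(n)}n^{-\sigma}\Bigr),$$
where $\Omega(n)$ counts the prime factors of $n$ with multiplicity. Integration in $\chi$ gives $J(\sigma)\geq\Phi(a_1)$. Since $\Phi$ is upper semicontinuous, it follows that $J(\sigma)\to\Phi(a_1)$ as $\sigma\to\infty$.

By Lemma~\ref{lem:basic}, the function $s\mapsto\int\Phi(f_\chi(s))\dd m_\infty=J(\sigma)$ is subharmonic and bounded above. Hence $J$ is convex, non-increasing and bounded. In particular, $\Phi(f_\chi(s))$ is integrable on $\bT^\infty\times Q$ for compact $Q\subseteq\bC_0$. By Fubini's theorem, the average of the measures $\mu_{\Phi\circ f_\chi}$ is $(2\pi)^{-1}\dd J'(\sigma)\dd t$. The average of $S_T(\mu_{\Phi\circ f_\chi})$ is therefore $\int_0^\infty\sigma\dd J'(\sigma)=J(0+)-J(\infty)$.
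\end{proof}

For $\Phi(z)=\log|z-\zeta|$, the function $J$ is the \emph{Jessen function} $\sJ(f-\zeta,\sigma)$ in the form used in \cite{BP21}. For $\zeta\neq a_1$ and $T>0$, we obtain
\begin{equation}\label{eq:jensen}
\sM(f,\zeta)=\int_{\bT^\infty}N_T(f_\chi,\zeta)\dd m_\infty=\lim_{\sigma\downarrow0}\sJ(f-\zeta,\sigma)-\log|a_1-\zeta|<\infty.
\end{equation}
Since $H_\kappa$ is a contraction on $\sN_u$, it maps $\sN$ into itself, and
\begin{equation}\label{eq:shift}
\sM(H_\kappa f,\zeta)=\sJ(f-\zeta,\kappa)-\log|a_1-\zeta|\qquad(\kappa>0).
\end{equation}
By Lemma~\ref{lem:average} and \eqref{eq:change}, formula \eqref{eq:LPPhi} for a $p$-admissible $\Phi$ is equivalent to
\begin{equation}\label{eq:stanton}
\lim_{T\to\infty}\int N_T(f_\chi,\zeta)\dd\mu_\Phi(\zeta)=\int\sM(f,\zeta)\dd\mu_\Phi(\zeta),
\end{equation}
and the right-hand side is finite.

The next lemma is in the spirit of Rudin's generalization of Frostman's theorem \cite{Rud67}; compare also \cite[Theorem 6.6]{BP21}.

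\begin{lemma}\label{lem:polar}
If $f\in\sN$ is non-constant, then $\sD(f)$ is polar, and $\sD(H_\kappa f)$ is empty for every $\kappa>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:M} and Fatou's lemma, every mean counting function is lower semicontinuous. The functions $\zeta\mapsto\sJ(f-\zeta,\kappa)$ are subharmonic, hence upper semicontinuous, so \eqref{eq:shift} proves the second assertion. These functions are bounded by $C+\Phi_0(\zeta)$ and increase as $\kappa\downarrow0$. By the Brelot--Cartan theorem \cite[Section 3.4]{Ran95}, their supremum agrees with its upper semicontinuous regularization outside a polar set. By \eqref{eq:jensen}, $\sM(f,\cdot)$ is upper semicontinuous, and hence continuous, at every $\zeta\neq a_1$ outside this set.
\end{proof}

We now turn to an individual character. The proof of (a) below borrows the use of a moving base point from \cite[Theorem 3.6]{BKP25}. The weak convergence argument for (b) is in the manner of Bagchi \cite{Bag81}.

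\begin{lemma}\label{lem:bounds}
Let $f\in\sN$ be non-constant. Suppose that $g=f_\chi$ belongs to $\sO$ and that $\limsup_{T\to\infty}S_T(\mu_{\Phi_p\circ g})<\infty$ for some $p\geq0$. Then $\Phi_p\circ g$ has a harmonic majorant, and for all $\zeta\neq a_1$:
\begin{enumerate}[(a),font=\normalfont]
\item $N_T(g,\zeta)\leq C\bigl(1+\log^+(1/|\zeta-a_1|)\bigr)$ for $T\geq1$, with $C$ independent of $T$ and $\zeta$;
\item $\liminf_{T\to\infty}N_T(g,\zeta)\geq\sM(f,\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tauber} and \eqref{eq:riesz}, $\Phi_p\circ g$ has a harmonic majorant that is bounded on $[1,\infty)$. Since $\Phi_0\leq C(1+\Phi_p)$, the function $\Phi_0\circ g$ also has such a majorant, say $h$. As $h$ is positive, it dominates its Poisson integral from the line $\sigma=1$. Thus \eqref{eq:abel} gives
\begin{equation}\label{eq:hmean}
\frac1{2T}\int_{-T}^Th(1+i\tau)\dd\tau\leq\pi h(1+T)\leq C\qquad(T>0).
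\end{equation}

(a) Take $\kappa$ and $\varphi$ from \eqref{eq:normal}, fix $\tau\in\bR$, and consider the $\zeta$-points with $|t-\tau|<1$. Those in $\bC_\kappa$ are simple, and $\varphi$ maps them injectively into a vertical progression with step $2\pi/\log n_0$ and real part $\log|b/(\zeta-a_1)|/\log n_0$. Their number is therefore bounded, and each has real part at most $C(1+\log^+(1/|\zeta-a_1|))$.

For the remaining points, note that \eqref{eq:normal} gives $|g(\kappa+1+i\tau)-g(\kappa+4+i\tau)|\geq2c$ with $c>0$ independent of $\tau$. Hence $|g(z)-\zeta|\geq c$ for $z$ equal to one of these two points. Apply \eqref{eq:riesz} to $\log|g-\zeta|\leq h+\Phi_0(\zeta)$. Since $g$ is bounded in $\bC_\kappa$, Harnack's inequality gives
$$G_z(\nu_\zeta)\leq h(z)+\log\frac{1+|\zeta|}{|g(z)-\zeta|}\leq C(1+h(1+i\tau)).$$
For $\sigma\leq\kappa$ and $|t-\tau|<1$, we have $\sigma\leq C\log|(z+\overline s)/(z-s)|$. Altogether,
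$$N_1(V_\tau g,\zeta)\leq C\Bigl(1+h(1+i\tau)+\log^+\frac1{|\zeta-a_1|}\Bigr),$$
and (a) follows from \eqref{eq:sandwich} and \eqref{eq:hmean}.

(b) Let $\bP_T$ be the distribution of $V_\tau g$ in $\sO$ when $\tau$ is uniform in $[-T,T]$. Let $\bP$ be the distribution of $f_{\chi'}$ under $m_\infty$. By Harnack's inequality and Montel's theorem, the set $\{V_\tau g:h(1+i\tau)\leq R\}$ is relatively compact for each $R$. Hence the family $\{\bP_T\}$ is tight by \eqref{eq:hmean}.

The Dirichlet series of $f$ converges absolutely in $\bC_3$. By the Kronecker--Weyl theorem, every weak limit point of $\bP_T$ as $T\to\infty$ has the same image as $\bP$ under restriction to $\bC_3$. Restriction is a continuous injection between Polish spaces, so it maps Borel sets to Borel sets by the Lusin--Souslin theorem. A measure on $\sO$ is thus determined by its image, and $\bP_T\to\bP$ weakly. Since $N_1(\cdot,\zeta)$ is non-negative and lower semicontinuous,
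$$\liminf_{T\to\infty}\frac1{2T}\int_{-T}^TN_1(V_\tau g,\zeta)\dd\tau\geq\int N_1(\cdot,\zeta)\dd\bP=\sM(f,\zeta).$$
Now use \eqref{eq:sandwich}.
\end{proof}

\section{The Littlewood--Paley formula and the mean counting function}\label{sec:LP}

Theorems~\ref{thm:LP} and~\ref{thm:N} both rest on the following statement about a fixed character.

\begin{theorem}\label{thm:self}
Let $f\in\sH^p$ be non-constant, where $0\leq p<\infty$, and suppose that $f_\chi\in\sO$. If \eqref{eq:LPPhi} holds for $\Phi=\Phi_p$, then it holds for every $p$-admissible $\Phi$ with $\mu_\Phi(\sD(f))=0$. In particular, \eqref{eq:count} holds for every $\zeta\notin\sD(f)\cup\{a_1\}$.
\end{theorem}

The proof uses the sub-mean value property of the Nevanlinna counting function (see \cite[Section 4]{Sha87}). If $g\in\sO$ is non-constant and $B$ is a closed disk with center $\zeta$ that does not contain $g(x)$, then
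\begin{equation}\label{eq:submean}
G_x(\nu_\zeta)\leq\frac1{A(B)}\int_BG_x(\nu_\xi)\dd A(\xi).
\end{equation}
No growth condition is needed here. Indeed, after a conformal map to $\bD$, Jensen's formula exhibits $\xi\mapsto G_x(\nu_\xi)$ as an increasing limit of subharmonic functions on $\bC\setminus\{g(x)\}$.

\begin{proof}[Proof of Theorem~\ref{thm:self}]
Write $g=f_\chi$, $N_T=N_T(g,\cdot)$ and $\sM=\sM(f,\cdot)$. The hypothesis allows us to use Lemma~\ref{lem:bounds}. By part (b) of that lemma and dominated convergence, $\int(\sM-N_T)^+\dd\mu_{\Phi_p}\to0$. Together with \eqref{eq:stanton} for $\Phi_p$, this gives
\begin{equation}\label{eq:L1}
\lim_{T\to\infty}\int|N_T-\sM|\dd\mu_{\Phi_p}=0.
\end{equation}

Fix $\zeta\notin\sD(f)\cup\{a_1\}$, and let $B$ be a closed disk with center $\zeta$ that does not contain $a_1$. The density of $\mu_{\Phi_p}$ is positive almost everywhere, so $N_T\to\sM$ in area measure on $B$. The functions $N_T$ are uniformly bounded on $B$ by Lemma~\ref{lem:bounds}(a). Hence $\int_BN_T\dd A\to\int_B\sM\dd A$. The measure $\int_B\nu_\xi\dd A(\xi)$ is supported in a strip, and $g(x)\notin B$ for large $x$. By Lemma~\ref{lem:tauber} and \eqref{eq:submean},
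$$\limsup_{x\to\infty}G_x(\nu_\zeta)\leq\frac1{A(B)}\int_B\sM\dd A.$$
The right-hand side tends to $\sM(\zeta)$ as $B$ shrinks. On the other hand, Lemmas~\ref{lem:tauber} and~\ref{lem:bounds}(b) give $\liminf_xG_x(\nu_\zeta)\geq\sM(\zeta)$. Thus $G_x(\nu_\zeta)\to\sM(\zeta)$, and Lemma~\ref{lem:tauber} shows that $N_T(\zeta)=S_T(\nu_\zeta)\to\sM(\zeta)$. This proves \eqref{eq:count}.

Now let $\Phi$ be as in the statement. By what we have just shown, $N_T\to\sM$ almost everywhere with respect to $\mu_\Phi$. By Lemma~\ref{lem:bounds}(a), \eqref{eq:mass} and dominated convergence,
$$\lim_{T\to\infty}\int_{|\zeta|\leq R}N_T\dd\mu_\Phi=\int_{|\zeta|\leq R}\sM\dd\mu_\Phi$$
for every finite $R$. If $p=0$, this also holds for $R=\infty$, and we are done.

If $p>0$, take $R>2|a_1|+2$ and take $x$ so large that $|g(x)|<R/2$. For $|\zeta|>R$, apply \eqref{eq:submean} to the disk of radius $|\zeta|/2$, on which $|\zeta|/2\leq|\xi|\leq3|\zeta|/2$. Tonelli's theorem and \eqref{eq:mass} give
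\begin{align*}
\int_{|\zeta|>R}G_x(\nu_\zeta)\dd\mu_\Phi(\zeta)
&\leq\frac9\pi\int_{|\xi|>R/2}G_x(\nu_\xi)\frac{\mu_\Phi(\{|\zeta|\leq2|\xi|\})}{|\xi|^2}\dd A(\xi)\\
&\leq C\int_{|\xi|>R/2}G_x(\nu_\xi)\dd\mu_{\Phi_p}(\xi),
\end{align*}
with $C$ independent of $R$ and $x$. The first and last integrals are Green potentials of measures supported in a strip. By Lemma~\ref{lem:tauber} and \eqref{eq:L1},
$$\limsup_{T\to\infty}\int_{|\zeta|>R}N_T\dd\mu_\Phi\leq\pi C\int_{|\xi|>R/2}\sM\dd\mu_{\Phi_p}.$$
This tends to zero as $R\to\infty$, which proves \eqref{eq:stanton}.
\end{proof}

As in \cite{And26}, the ergodic theorem takes care of any single $\Phi$.

\begin{lemma}\label{lem:ae}
Let $f\in\sH^p$ be non-constant, where $0\leq p<\infty$, and let $\Phi$ be $p$-admissible. Then \eqref{eq:LPPhi} holds for almost every $\chi$.
\end{lemma}

\begin{proof}
The function $\chi\mapsto\int N_1(f_\chi,\zeta)\dd\mu_\Phi(\zeta)$ has the finite integral $\int\sM(f,\zeta)\dd\mu_\Phi(\zeta)$. Apply the ergodic theorem to it, and integrate \eqref{eq:sandwich} against $\mu_\Phi$. This gives \eqref{eq:stanton}.
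\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
By Lemma~\ref{lem:basic}, condition (i) is \eqref{eq:LPPhi} for $\Phi=\Phi_p$. It holds almost everywhere by Lemma~\ref{lem:ae}, and it implies (iii) by Theorem~\ref{thm:self}. Conversely, (iii) implies (i), since the polar set $\sD(f)$ has area zero.

It remains to compare (i) and (ii). Put $g=f_\chi$ and $\mu=\mu_{|g|^p}$. Under either condition $|g|^p$ has a harmonic majorant; for (i) this is part of Lemma~\ref{lem:bounds}. Thus $g$ corresponds, under a conformal map, to a function in $H^p(\bD)$. Consequently, the least harmonic majorant of $|g|^p$ is the Poisson integral of its boundary values \cite[Chapter 2]{Dur70}. By \eqref{eq:riesz},
$$\int_\bR P_x(t)|g(it)|^p\dd t=|g(x)|^p+G_x(\mu).$$
By \eqref{eq:HL}, Carlson's identity says that the left-hand side tends to $\|f\|_{\sH^p}^p$ as $x\to\infty$. By Lemma~\ref{lem:tauber}, condition (i) says the same of the right-hand side.
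\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
The first two assertions are \eqref{eq:jensen} and Lemma~\ref{lem:polar}. Let $E$ be the set of $\chi$ such that $f_\chi\in\sO$ and \eqref{eq:LPPhi} holds, with $\Phi=\Phi_0$, for each of the functions $H_\kappa f$ with rational $\kappa\geq0$. This set has full measure by Lemmas~\ref{lem:basic} and~\ref{lem:ae}.

Let $\chi\in E$. Theorem~\ref{thm:self} with $p=0$ gives (b). Applied to $H_\kappa f$, and combined with Lemma~\ref{lem:polar} and \eqref{eq:shift}, it also gives
$$\lim_{T\to\infty}N_T(H_\kappa f_\chi,\zeta)=\sJ(f-\zeta,\kappa)-\log|a_1-\zeta|$$
for all $\zeta\neq a_1$ and all rational $\kappa>0$. Since $N_T(H_\kappa f_\chi,\zeta)$ is monotone in $\kappa$ and the right-hand side is continuous in $\kappa$, this holds for all $\kappa>0$. Letting $\kappa\downarrow0$ and using \eqref{eq:jensen}, we obtain (a).
\end{proof}

\section{Exceptional values and exceptional characters}\label{sec:examples}

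Our main goal in this section is Theorem~\ref{thm:values}. We build $f$ by successive perturbations. At each stage, every orbit segment of a given length is placed inside one of finitely many thin tubes, and each tube is assigned its own part of $K$. The perturbation takes the values in that part essentially only over that tube. A fixed value is then taken rarely on average, while every orbit takes some values often.

We start with the analytic disks to be attached. For $\psi$ analytic in $\bD$, let
$$N_\bD(\psi,\xi)=\sum_{\psi(w)=\xi,\ w\neq0}\log\frac1{|w|},$$
with the value $0$ if $\psi$ is constant. This is lower semicontinuous in $(\psi,\xi)$. Let $X\subseteq\bC$ be a non-empty compact polar set, so that $\bD\setminus X$ is connected. If $0\notin X$, let $\psi_X:\bD\to\bD\setminus X$ be the universal covering map with $\psi_X(0)=0$ and $\psi_X'(0)>0$. If $0\in X$, let $\psi_X=0$. The following properties are classical.

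\begin{lemma}\label{lem:cover}
If $X_n\to X$ in the Hausdorff metric, then $\psi_{X_n}\to\psi_X$ locally uniformly. If $0\notin X$, then $\psi_X$ is inner and $N_\bD(\psi_X,\xi)=\log^+(1/|\xi|)$ for all $\xi\notin X\cup\{0\}$.
\end{lemma}

\begin{proof}
Let $\psi$ be a subsequential limit of $\psi_{X_n}$. By Hurwitz's theorem, either $\psi=0$ or $\psi$ omits $X$. If $0\in X$, this forces $\psi=0$. Suppose that $0\notin X$ and let $\rho<1$. For large $n$, the map $\psi_X(\rho\,\cdot)$ omits $X_n$ and so lifts through $\psi_{X_n}$. Schwarz's lemma gives $\psi_{X_n}'(0)\geq\rho\psi_X'(0)$, and hence $\psi'(0)\geq\psi_X'(0)$. Lifting $\psi$ through $\psi_X$ and using Schwarz's lemma again, we get $\psi=\psi_X$.

By Myrberg's formula \cite[Chapter XI]{Tsu59}, the restriction of $N_\bD(\psi_X,\cdot)$ to $\bD\setminus X$ is the Green function of this domain with pole at $0$. Since $X$ is polar, it equals $\log(1/|\xi|)$. Finally, the Littlewood--Paley formula in the disk gives $\|\psi_X\|_{H^2}^2=\frac2\pi\int N_\bD(\psi_X,\xi)\dd A(\xi)=1$, so $\psi_X$ is inner.
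\end{proof}

We work with two primes. Let $m_d$ be the Haar measure of $\bT^d$. For $z\in\bT^2$ and $F$ analytic in $\bD^2$, write
$$z\fp^{-s}=(z_12^{-s},z_23^{-s}),\qquad F_z(s)=F(z\fp^{-s}).$$
The functions $F_z$ are the vertical limits of the Dirichlet series $f(s)=F(2^{-s},3^{-s})$, which we identify with $F$. Let $\mathscr P$ be the set of non-constant polynomials $F$ with $F(0)=0$. For $F\in\mathscr P$, $r\geq0$ and $\zeta\neq0$, put
$$U_r(F,\zeta)=\int_{\bT^2}\log\max(|F-\zeta|,r)\dd m_2-\log|\zeta|.$$
The Jessen function of a Dirichlet polynomial is continuous at $\sigma=0$, as one sees by applying Lemma~\ref{lem:average} to $f(s-1)$. Hence \eqref{eq:jensen} gives $\sM(F,\zeta)=U_0(F,\zeta)$. A subset of $K$ is \emph{$\eta$-dense} if every point of $K$ is within distance $\eta$ of it.

\begin{lemma}\label{lem:step}
Let $K$ and $\varepsilon$ be as in Theorem~\ref{thm:values}, and let $r,r',\eta>0$. Suppose that $F\in\mathscr P$ satisfies $\|F\|_\infty+r<1$ and $U_0(F,\cdot)<\varepsilon$ on $K$. Put
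$$B=\{\zeta\in\overline\bD:\dist(\zeta,K\cup\{0\})\geq\eta\}.$$
There are $T\geq1/\eta$, a compact set $Y\subseteq\bT^2\times(K\cup B)$, and polynomials $F^{(k)}\in\mathscr P$ converging to $F$ locally uniformly in $\bD^2$, such that for all large $k$:
\begin{enumerate}[(a),font=\normalfont]
\item for each $z\in\bT^2$, the set $\{\zeta:(z,\zeta)\in Y\}$ contains $B$ and an $\eta$-dense subset of $K$;
\item $\|F^{(k)}-F\|_\infty\leq r$;
\item $U_0(F^{(k)},\zeta)<\varepsilon$ for all $\zeta\in K$;
\item $|U_{r'}(F^{(k)},\zeta)-U_r(F,\zeta)|\leq2r'/r$ for all $\zeta\neq0$;
\item $N_T(F^{(k)}_z,\zeta)>U_r(F,\zeta)-\eta$ for all $(z,\zeta)\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: two constants.} The functions $\log(2/|F-\zeta|)$ with $\zeta\in K$ are bounded in $L^2(\bT^2)$. To see this, make the measure-preserving substitution $z=(vw,w^d)$ with $(v,w)\in\bT^2$ and $d>\deg F$. Then $F-\zeta$ becomes a polynomial in $w$ of fixed positive degree, whose leading coefficient has fixed modulus. It remains to factor this polynomial and to note that $\log^+(1/|w-c|)$ is bounded in $L^2(\bT)$ uniformly in $c\in\bC$. Since $U_0(F,\cdot)$ is upper semicontinuous, its maximum on $K$ is less than $\varepsilon$. There is therefore a $\delta>0$ such that
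\begin{equation}\label{eq:thin}
U_0(F,\zeta)+\int_O\log\frac2{|F-\zeta|}\dd m_2<\varepsilon\qquad\text{if }\zeta\in K\text{ and }m_2(O)<\delta.
\end{equation}

Next, $N_1(F_z,\zeta)+\log^+(r/|F(z)-\zeta|)$ is non-negative and lower semicontinuous on $\bT^2\times(K\cup B)$, so it is an increasing limit of continuous functions. Its integral in $z$ is the continuous function $U_r(F,\zeta)$. By Dini's theorem, it has a continuous minorant whose integral in $z$ exceeds $U_r(F,\zeta)-\eta/2$ for all $\zeta\in K\cup B$. Apply the Kronecker--Weyl theorem to this minorant and use \eqref{eq:sandwich}. We obtain $T\geq1/\eta$ such that
\begin{equation}\label{eq:T}
N_T(F_z,\zeta)+\frac1{2T}\int_{-T}^T\log^+\frac r{|F_z(it)-\zeta|}\dd t>U_r(F,\zeta)-\eta
\end{equation}
on $\bT^2\times(K\cup B)$.

\smallskip
\emph{Step 2: the tubes.} The segment $\Gamma=\{(2^{-it},3^{-it}):|t|\leq T\}$ is a compact null set. Choose a continuous function $\bT^2\to[0,1]$ that is piecewise affine in the angular variables, equals $1$ near $\Gamma$, and has support of measure less than $\delta$. By compactness, it has finitely many translates $\lambda_1,\dots,\lambda_L$ such that the compact sets
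$$Z_j=\{z\in\bT^2:\lambda_j=1\text{ on }z\Gamma\}$$
cover $\bT^2$.

Being polar, $K$ is totally disconnected, so it is a Cantor set. Divide it into finitely many relatively open compact pieces of diameter less than $\eta$, and divide each piece into $L$ non-empty compact parts. This gives a partition of $K$ into compact sets $K_1,\dots,K_L$, where each $K_j$ contains a finite $\eta$-dense set $E_j$. Choose $c\in\bC$ outside the polar set $\bigcup_j(E_j-K_j)$, with $|c|$ smaller than $\eta$ and than all the distances between different sets $K_j$. Put
$$K(z)=\bigcup_{j=1}^L\bigl(K_j+c\lambda_j(z)\bigr),\qquad Y=\bigcup_{j=1}^LZ_j\times(E_j\cup B).$$
Then (a) holds. The compact polar set $K(z)$ depends continuously on $z$ and has the following properties.
\begin{enumerate}[(1)]
\item If $\zeta\in K_j$ and $\lambda_j(z)=0$, then $\zeta\in K(z)$.
\item If $(z,\zeta)\in Y$ and $|t|\leq T$, then $\zeta\notin K(z\fp^{-it})$.
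\item For every $z\in\bT^2$, we have $F_z(it)\notin K(z\fp^{-it})$ for almost every $t$.
\end{enumerate}
The first is clear, and the second follows from the choice of $c$. For the third, note that $F_z(it)$ is not affine on any interval. The map $t\mapsto F_z(it)-c\lambda_j(z\fp^{-it})$ is therefore piecewise real-analytic and non-constant on each piece. It is thus locally bi-Lipschitz outside a discrete set, while $K_j$ has length zero.

\smallskip
\emph{Step 3: the disks.} Consider the continuous functions $Q$ on $\bT^2\times\overline\bD$ that are analytic in the last variable and satisfy $Q(z,0)=F(z)$. We impose four conditions:
\begin{gather}
\sup_{z,w}|Q(z,w)-F(z)|<r,\label{eq:Qb}\\
\int_{\bT^3}\log|Q-\zeta|\dd m_3-\log|\zeta|<\varepsilon\quad\text{for }\zeta\in K,\label{eq:Qc}\\
\sup_{\zeta\in\bC}\left|\int_{\bT^3}\log\max(|Q-\zeta|,r')\dd m_3-\int_{\bT^2}\log\max(|F-\zeta|,r)\dd m_2\right|<\frac{2r'}r,\label{eq:Qd}\\
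N_T(F_z,\zeta)+\frac1{2T}\int_{-T}^TN_\bD(Q(z\fp^{-it},\cdot),\zeta)\dd t>U_r(F,\zeta)-\eta\quad\text{on }Y.\label{eq:Qe}
\end{gather}
All four are open conditions in the uniform norm. For \eqref{eq:Qd}, this is because $\log\max(|\cdot|,r')$ is $1/r'$-Lipschitz. For \eqref{eq:Qc} and \eqref{eq:Qe}, the left-hand sides are jointly upper and lower semicontinuous, respectively, and $K$ and $Y$ are compact.

Put $X(z)=(K(z)-F(z))/r$ and
$$Q_\rho(z,w)=F(z)+r\psi_{X(z)}(\rho w)\qquad(0<\rho<1).$$
This function is continuous by Lemma~\ref{lem:cover}. We claim that it satisfies the four conditions when $\rho$ is close to $1$. Schwarz's lemma gives \eqref{eq:Qb}.

For \eqref{eq:Qc}, let $\zeta\in K_j$. If $\lambda_j(z)=0$, then $Q_\rho(z,\cdot)$ is constant or omits $\zeta$, by (1). The mean of $\log|Q_\rho(z,\cdot)-\zeta|$ over $\bT$ is then $\log|F(z)-\zeta|$. For all other $z$, this mean is at most $\log2$. Now use \eqref{eq:thin} with $O=\{\lambda_j>0\}$.

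For \eqref{eq:Qd}, property (3) and Fubini's theorem give $0\notin X(z)$ for almost every $z$. For such $z$, the function $\psi_{X(z)}$ is inner and vanishes at $0$, so its boundary values preserve $m_1$. As $\rho\uparrow1$, the functions $Q_\rho$ therefore converge in $L^1(\bT^3)$ to a function with the distribution of $F(z)+rw$. The first integral in \eqref{eq:Qd} thus converges, uniformly in $\zeta$, to
$$\int_{\bT^3}\log\max(|F(z)+rw-\zeta|,r')\dd m_3=\int_{\bT^3}\log\max(|F(z)+r'w-\zeta|,r)\dd m_3.$$
These are equal because both are the mean of $\log|F(z)+rw+r'w'-\zeta|$ over $\bT^4$. The right-hand side differs from the second integral in \eqref{eq:Qd} by at most $r'/r$.

For \eqref{eq:Qe}, properties (2) and (3) and Lemma~\ref{lem:cover} show that its left-hand side increases to that of \eqref{eq:T} as $\rho\uparrow1$, at every point of $Y$. By lower semicontinuity and compactness, \eqref{eq:Qe} holds for $\rho$ close to $1$. This proves the claim.

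Truncating the Taylor series of $Q_\rho$ in $w$ and approximating its coefficients uniformly, we obtain a function
$$Q(z,w)=F(z)+\sum_{l=1}^Mc_l(z)w^l$$
that satisfies \eqref{eq:Qb}--\eqref{eq:Qe}, where the $c_l$ are Laurent polynomials.

\smallskip
\emph{Step 4: attaching the disks.} Put $F^{(k)}(z)=Q(z,(z_1z_2)^k)$. For large $k$ this belongs to $\mathscr P$ and satisfies (b), and $F^{(k)}\to F$ locally uniformly in $\bD^2$. The image of $m_2$ under $z\mapsto(z,(z_1z_2)^k)$ tends weakly to $m_3$, as one sees from its Fourier coefficients. Hence
$$\int_{\bT^2}\phi(F^{(k)})\dd m_2\to\int_{\bT^3}\phi(Q)\dd m_3$$
uniformly over all $\phi$ with a given Lipschitz constant. Thus \eqref{eq:Qd} gives (d). By monotone convergence and compactness, \eqref{eq:Qc} remains true with $\log\max(|Q-\zeta|,r'')$ in place of $\log|Q-\zeta|$ for some $r''>0$. This gives (c).

Suppose that (e) fails for infinitely many $k$, at points $(z^{(k)},\zeta_k)\in Y$. Passing to a subsequence, we may assume that these points tend to $(z,\zeta)\in Y$. Put $g_k=F^{(k)}_{z^{(k)}}$ and $\ell=k\log6$. Write $N_T(g_k,\zeta_k)=N_k'+N_k''$, where $N_k'$ is the contribution of the points with $\sigma>\ell^{-1/2}$. Since $g_k\to F_z$ in $\sO$, Hurwitz's theorem gives
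\begin{equation}\label{eq:old}
\liminf_{k\to\infty}N_k'\geq N_T(F_z,\zeta).
\end{equation}

To estimate $N_k''$, let $\theta(y)=(1-|y|/2\pi)^+$, so that $\int_\bR\theta=2\pi$ and $\sum_{n\in\bZ}\theta(y+2\pi n)=1$. Define
$$\Sigma_k(t)=\sum_{\substack{g_k(it+v/\ell)=\zeta_k\\0<\Re v\leq\ell^{1/2}}}\theta(\Im v)\Re v.$$
For fixed $t$ there are $\omega_k\in\bT$ with
$$g_k(it+v/\ell)=Q\bigl(z^{(k)}\fp^{-it-v/\ell},\omega_ke^{-v}\bigr).$$
Along any subsequence on which $\omega_k\to\omega$, this tends to $Q(z\fp^{-it},\omega e^{-v})$ locally uniformly in $v$. For $0<|w|<1$, the solutions of $\omega e^{-v}=w$ form a progression $v_0+2\pi i\bZ$ with $\Re v_0=\log(1/|w|)$. Hurwitz's theorem therefore gives
$$\liminf_{k\to\infty}\Sigma_k(t)\geq N_\bD(Q(z\fp^{-it},\cdot),\zeta).$$
Each $\zeta_k$-point $s$ of $g_k$ with $\Re s\leq\ell^{-1/2}$ contributes $2\pi\Re s$ to $\int_\bR\Sigma_k(t)\dd t$, and it contributes only for $|t-\Im s|<2\pi/\ell$. Hence $\int_{-T'}^{T'}\Sigma_k(t)\dd t\leq2TN_k''$ for fixed $T'<T$ and large $k$. Applying Fatou's lemma and letting $T'\uparrow T$, we get
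\begin{equation}\label{eq:new}
\liminf_{k\to\infty}N_k''\geq\frac1{2T}\int_{-T}^TN_\bD(Q(z\fp^{-it},\cdot),\zeta)\dd t.
\end{equation}
By \eqref{eq:old}, \eqref{eq:new} and \eqref{eq:Qe}, we have $\liminf_kN_T(g_k,\zeta_k)>U_r(F,\zeta)-\eta$. Since $U_r(F,\cdot)$ is continuous, this contradicts the failure of (e).
\end{proof}

We now iterate the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:values}]
By decreasing $\varepsilon$, we may assume that $\log(1/|\zeta|)>2\varepsilon$ on $K$. Let $r_0=e^{-\varepsilon/2}$, and choose $r_1,r_2,\ldots>0$ with
$$\sum_{n=0}^\infty r_n<1,\qquad\sum_{n=0}^\infty\frac{2r_{n+1}}{r_n}<\frac\varepsilon2.$$
Let $F_0(z)=cz_1$, where $c>0$ is smaller than both $1-\sum r_n$ and $\dist(0,K)$. Then $U_0(F_0,\cdot)=0$ on $K$.

Given $F_n$, apply Lemma~\ref{lem:step} with $r=r_n$, $r'=r_{n+1}$ and $\eta=2^{-n}$. We obtain $T_n$, $Y_n$ and $F_{n+1}=F^{(k)}$, where $k$ is large. By (b) and (c), the process can be continued. Put $u_n=U_{r_n}(F_n,\cdot)$. The analytic functions $F$ in $\bD^2$ satisfying
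\begin{equation}\label{eq:persist}
N_{T_n}(F_z,\zeta)>u_n(\zeta)-2^{-n}\qquad\text{for all }(z,\zeta)\in Y_n
\end{equation}
form an open set in the topology of locally uniform convergence. By (e), this set contains a closed neighborhood of $F_{n+1}$. By taking $k$ large enough at each later stage, we keep all later polynomials in the interior of that neighborhood.

By (b), the $F_n$ converge uniformly on the closed bidisk to a function $F$ with $F(0)=0$ and $\|F\|_\infty<1$. It satisfies \eqref{eq:persist} for every $n$. By (d), the $u_n$ converge uniformly on $\bC\setminus\{0\}$ to a continuous function $u$, and
$$u(\zeta)\geq u_0(\zeta)-\frac\varepsilon2\geq\log\frac1{|\zeta|}-\varepsilon.$$
In particular $u>\varepsilon$ on $K$, so \eqref{eq:persist} shows that $F$ is non-constant. Let $f(s)=F(2^{-s},3^{-s})$.

By \eqref{eq:M}, lower semicontinuity and Fatou's lemma, $\sM(f,\zeta)\leq\liminf_nU_0(F_n,\zeta)$. Hence $\sM(f,\cdot)\leq u$ everywhere and $\sM(f,\cdot)\leq\varepsilon$ on $K$. If $\zeta\in\bD\setminus(K\cup\{0\})$, then $\bT^2\times\{\zeta\}\subseteq Y_n$ for large $n$. Integrating \eqref{eq:persist} in $z$ and using \eqref{eq:jensen}, we find that $\sM(f,\zeta)=u(\zeta)$. Moreover, $\sM(f,\zeta)=0$ for $|\zeta|>\|F\|_\infty$. Since $K$ has empty interior and $u>\varepsilon$ on $K$, it follows that $\sD(f)=K$.

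As $F$ is continuous on the closed bidisk, the Kronecker--Weyl theorem gives condition (ii) of Theorem~\ref{thm:LP} for every $\chi$ and every $p$. That theorem proves part (a).

Finally, fix $z\in\bT^2$. The set
$$O_n=\{\zeta\in K:N_{T_n}(F_z,\zeta)>u_n(\zeta)-2^{-n}\}$$
is open in $K$, and it is $2^{-n}$-dense by \eqref{eq:persist}. By Baire's theorem, $\bigcap_j\bigcup_{n\geq j}O_n$ is a dense $G_\delta$ subset of $K$. Since $T_n\to\infty$, every $\zeta$ in this set satisfies
$$\limsup_{T\to\infty}N_T(F_z,\zeta)\geq u(\zeta)\geq\log\frac1{|\zeta|}-\varepsilon>\varepsilon\geq\sM(f,\zeta).$$
This proves part (b).
\end{proof}

It remains to treat exceptional characters. In view of Theorem~\ref{thm:LP}, it is enough to prescribe the boundary modulus along every orbit.

\begin{proof}[Proof of Theorem~\ref{thm:chars}]
We may assume that $Z$ is non-empty. Choose an open set $O\supseteq Z$ with $m_\infty(O)<1$, and put $u=1+\mathbf 1_O$. Since $u$ is positive and lower semicontinuous, it is the pointwise limit of a strictly increasing sequence of positive trigonometric polynomials. Thus $u=\sum_{j\geq1}q_j$, where each $q_j(\chi)=\sum_rc_{j,r}\chi(r)$ is positive and the inner sum runs over finitely many positive rationals. Put
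$$h_j(s)=-\frac{2n_j^{-s}}{1-n_j^{-s}}\sum_rc_{j,r}r^{-s},$$
where $n_j$ is a large multiple of the denominators of these rationals. Then $h_j$ is a Dirichlet series. We take $n_j$ so large that the absolute values of its terms at $s=1/j$ have sum at most $2^{-j}$. The series $h=\sum_jh_j$ and $f=e^h$ are then absolutely convergent Dirichlet series in $\bC_0$.

Fix any $\chi$. The function $(h_j)_\chi$ has simple poles with negative residues along a progression on the imaginary axis, and it is bounded in $\bC_0$ away from these poles. At the other points of the axis its real part is $q_j(\chi\fp^{-it})$, because $\Re(w/(1-w))=-1/2$ for $w\in\bT\setminus\{1\}$. Hence $\Re(h_j)_\chi$ is the Poisson integral of $q_j(\chi\fp^{-it})\dd t$ minus that of a positive atomic measure. Summing over $j$, we see that $\Re h_\chi$ is the Poisson integral of $u(\chi\fp^{-it})\dd t$ minus that of a positive atomic measure. It follows that $|f_\chi|\leq e^2$ and, by Fatou's theorem, that
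$$|f_\chi(it)|=e^{u(\chi\fp^{-it})}\qquad\text{for almost every }t.$$

The means of $|f_\chi(it)|^p$ therefore equal $e^{2p}$ for every $\chi\in Z$. For almost every $\chi$, they tend to $\int e^{pu}\dd m_\infty<e^{2p}$ by the ergodic theorem. In particular $f$ is non-constant. Being bounded, it belongs to every $\sH^p$, and since (ii) of Theorem~\ref{thm:LP} holds almost everywhere, $\|f\|_{\sH^p}^p=\int e^{pu}\dd m_\infty$. Thus (ii), and with it (i), fails at every $\chi\in Z$.
\end{proof}

\end{document}
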